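\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate,natbib,geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathsf a}
\newcommand{\C}{\mathsf c}
\newcommand{\q}{\mathsf q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\calM}{\mathcal M}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\wt}{\widetilde}

\title{Fluctuations of random Motzkin paths by conditioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the limit theorem of Bryc and Wang for Motzkin paths
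with geometrically weighted end-points, and strengthen it to convergence in the
Skorohod space. The path is a random walk conditioned on an event whose
probability stays bounded away from zero.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Model and main result}
Let $\calM^{(L)}$ be the set of Motzkin paths with $L$ steps and free
end-points, that is, of sequences $\gamma=(\gamma_0,\dots,\gamma_L)$ of
non-negative integers whose increments belong to $\{1,0,-1\}$. For $x\in[0,1]$,
write $U_L(x)$, $H_L(x)$ and $D_L(x)$ for the numbers of increments equal to $1$,
$0$ and $-1$ among the first $\floor{Lx}$.

Fix $\sigma>0$ and real numbers $\A,\C$ with $\A+\C>0$. Let $\rho_{L,0}$ and
$\rho_{L,1}$ satisfy
\begin{equation}\label{eq:rho}
 \sqrt L\,(1-\rho_{L,0})\to\C,\qquad \sqrt L\,(1-\rho_{L,1})\to\A
 \qquad\text{as }L\to\infty .
\end{equation}
We consider only $L$ so large that both numbers are positive and their product
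is less than $1$; one of them may exceed $1$. The random Motzkin path has the law
\begin{equation}\label{eq:PL}
 \PP_L(\gamma)=\frac1{\mathfrak C_L}\,
 \rho_{L,0}^{\gamma_0}\,\sigma^{H_L(1)}\,\rho_{L,1}^{\gamma_L},
 \qquad \gamma\in\calM^{(L)},
\end{equation}
where $\mathfrak C_L$ makes the total mass equal to $1$.

The limit is described in terms of the kernel
\[
 \q_t(y,z)=\frac1{\sqrt{2\pi t}}
 \Big(e^{-(y-z)^2/(2t)}-e^{-(y+z)^2/(2t)}\Big),\qquad t,y,z>0 .
\]
Let $\wt\eta^{(\A,\C)}$ be the process on $[0,1]$ whose values at times
$0=x_0<x_1<\dots<x_d=1$ have the density
\begin{equation}\label{eq:eta}
 \frac1{\mathfrak C_{\A,\C}}\,e^{-(\C y_0+\A y_d)/\sqrt2}
 \prod_{k=1}^d\q_{x_k-x_{k-1}}(y_{k-1},y_k),\qquad y_0,\dots,y_d>0,
\end{equation}
where
$\mathfrak C_{\A,\C}=\int_0^\infty\!\int_0^\infty
e^{-(\C y+\A z)/\sqrt2}\q_1(y,z)\,dy\,dz$.
Lemma~\ref{lem:BM} below shows that this process exists and has a continuous
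version, which we use. Put
$\eta^{(\A,\C)}_x=\wt\eta^{(\A,\C)}_x-\wt\eta^{(\A,\C)}_0$. The arrow
$\Rightarrow$ between $\R^n$-valued processes means weak convergence in
$D([0,1],\R^n)$ with the Skorohod $J_1$ topology.

\begin{theorem}\label{thm:main}
Let $\sigma>0$ and $\A+\C>0$, assume \eqref{eq:rho}, and put
\[
 \A'=\frac{2\A}{\sqrt{2+\sigma}},\qquad \C'=\frac{2\C}{\sqrt{2+\sigma}} .
\]
Let $B$ be a standard Brownian motion independent of $\wt\eta^{(\A',\C')}$, and
abbreviate $\eta=\eta^{(\A',\C')}$. Under $\PP_L$, the following two limits hold
jointly as $L\to\infty$.
\begin{enumerate}[(i)]
\item The altitudes satisfy
\[
 \sqrt{\frac{2+\sigma}{2L}}\,\big(\gamma_{\floor{Lx}}\big)_{x\in[0,1]}
 \Rightarrow\big(\wt\eta^{(\A',\C')}_x\big)_{x\in[0,1]} .
\]
\item The step counts satisfy
\begin{multline*}
 \frac1{\sqrt{2L}}\left(U_L(x)-\frac{\floor{Lx}}{2+\sigma},\;
 H_L(x)-\frac{\sigma\floor{Lx}}{2+\sigma},\;
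 D_L(x)-\frac{\floor{Lx}}{2+\sigma}\right)_{x\in[0,1]}\\
 \Rightarrow
 \left(\frac{\eta_x}{2\sqrt{2+\sigma}}+\frac{\sqrt\sigma\,B_x}{2(2+\sigma)},\;
 -\frac{\sqrt\sigma\,B_x}{2+\sigma},\;
 \frac{\sqrt\sigma\,B_x}{2(2+\sigma)}-\frac{\eta_x}{2\sqrt{2+\sigma}}
 \right)_{x\in[0,1]} .
\end{multline*}
\end{enumerate}
\end{theorem}

\begin{remark}
\citet[Theorem 1.1]{BW-II} proved (i) and (ii) in the sense of
finite-dimensional distributions, for $\rho_{L,0}=1-\C/\sqrt L$ and
$\rho_{L,1}=1-\A/\sqrt L$. Since the limits are continuous,
Theorem~\ref{thm:main} contains their theorem. It also gives the convergence in
the Skorohod space that they suggest in their Remark~1.2.
\end{remark}

\subsection{Motivation}
The process $\eta^{(\A,\C)}$ is the non-Gaussian part of the stationary measure
that \citet{BLD} proposed for the KPZ fixed point on an interval. It has been
obtained as a limit from the open KPZ equation \citep{BLD,BK} and from the open
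asymmetric exclusion process \citep{BWW}. Motzkin paths are a much more
elementary model, so it is natural to ask for an elementary proof in their case.
Two methods have been used.

The first is the one by which \citet{BW-II} prove their theorem. They express
generating functions through a matrix product and then through an auxiliary
Markov process, continue the normalizing constant analytically, pass to a
tangent process, and recognize the limiting Laplace transform by a duality
formula.

The second gives their Proposition~1.3, which they credit to a referee and which
concerns the increments $\gamma_{\floor{Lx}}-\gamma_0$ only. Summing over
$\gamma_0$ leaves an exponential density with respect to a symmetric random walk.
One then needs Donsker's theorem, uniform integrability of this density, and a
formula of \citet{BLD} for the law of $\eta^{(\A,\C)}$. \citet{BZ} apply this
method to a pair of walks in their study of open TASEP, and \citet{SY} combine an
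invariance principle with uniform integrability for the open KPZ equation.

The second method is the closest to ours, and we take the use of Donsker's
theorem from it. The difference is that we keep $\gamma_0$ and absorb both
boundary weights into the reference walk, by giving it a geometric starting point
and a small drift. All that remains of the density is the indicator that the walk
stays non-negative, and this event has a positive limiting probability. Thus
there is no uniform integrability to prove and no normalizing constant to
estimate, and the signs of $\A$ and $\C$ play no role. The altitudes and the
step counts are obtained together, and the density \eqref{eq:eta} comes out
directly.

The ingredients have precedents. Exchanging an exponential end-point weight for a
drift is classical, and appears in this context in \citet{BLD}.
\citet{BK} observed that the transition probabilities of $\wt\eta^{(\A,\C)}$ are
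those of a Brownian motion with drift conditioned to stay positive on $[0,1]$;
Lemma~\ref{lem:BM} is their observation with the initial law included. On an
infinite time interval, biased lazy walks with an independent random level were
used by \citet{BWes} to represent the Markov chains that describe Motzkin paths
near an end-point.

Section~\ref{sec:rep} writes the Motzkin path and its limit as conditioned
processes, and Section~\ref{sec:proof} passes from one to the other. The three
textbook results that we use, apart from basic properties of weak convergence,
are stated in Appendix~\ref{sec:aux}.

\section{Random walk and Brownian representations}\label{sec:rep}

\subsection{Random walk representation}
Put
\[
 r_L=\rho_{L,0}\,\rho_{L,1}\in(0,1),\qquad z_L=\rho_{L,1}+\sigma+\rho_{L,1}^{-1}.
\]
Let $S_0,X_1,\dots,X_L$ be independent random variables with
\[
 \PP(S_0=n)=(1-r_L)\,r_L^n,\quad n\ge0,
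\]
and
\[
 \PP(X_k=1)=\frac{\rho_{L,1}}{z_L},\qquad
 \PP(X_k=0)=\frac{\sigma}{z_L},\qquad
 \PP(X_k=-1)=\frac{\rho_{L,1}^{-1}}{z_L}.
\]
Set $S_k=S_0+X_1+\dots+X_k$ and $S=(S_0,\dots,S_L)$. The dependence of these
variables on $L$ is left out of the notation.

\begin{lemma}\label{lem:walk}
The conditional law of $S$ given $\min_{0\le k\le L}S_k\ge0$ is $\PP_L$.
\end{lemma}

\begin{proof}
The conditioning event is $\{S\in\calM^{(L)}\}$. For $\gamma\in\calM^{(L)}$,
\begin{equation}\label{eq:walk}
 \PP(S=\gamma)
 =(1-r_L)\,r_L^{\gamma_0}\cdot
 \frac{\rho_{L,1}^{\gamma_L-\gamma_0}\,\sigma^{H_L(1)}}{z_L^L}
 =\frac{1-r_L}{z_L^L}\,
 \rho_{L,0}^{\gamma_0}\,\sigma^{H_L(1)}\,\rho_{L,1}^{\gamma_L},
\end{equation}
which is proportional to \eqref{eq:PL}.
\end{proof}

\subsection{Brownian representation}
The same calculation works in continuous time. Put $\mu=\A/\sqrt2$ and
$\lambda=(\A+\C)/\sqrt2>0$, and define
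\[
 Y^{(\A,\C)}_x=Y_0+W_x-\mu x,\qquad x\in[0,1],
\]
where $W$ is a standard Brownian motion and $Y_0$ is an independent exponential
random variable with rate $\lambda$.

\begin{lemma}\label{lem:BM}
Let $Y=Y^{(\A,\C)}$ and $\min Y=\min_{x\in[0,1]}Y_x$. Then
\begin{equation}\label{eq:survive}
 \PP(\min Y=0)=0,\qquad
 \PP(\min Y>0)=\lambda e^{-\mu^2/2}\,\mathfrak C_{\A,\C}>0,
\end{equation}
and the conditional law of $Y$ given $\min Y\ge0$ is the law of
$\wt\eta^{(\A,\C)}$.
\end{lemma}

\begin{proof}
The variable $Y_0$ has a density and is independent of $\min Y-Y_0$, so
$\PP(\min Y=0)=0$. Condition on $Y_0=y_0$, remove the drift by \eqref{eq:CM}, and
apply \eqref{eq:reflection}. This shows that, on the event $\{\min Y>0\}$, the
vector $(Y_{x_0},\dots,Y_{x_d})$ has the sub-probability density
\[
 \lambda e^{-\lambda y_0}\,e^{-\mu(y_d-y_0)-\mu^2/2}
 \prod_{k=1}^d\q_{x_k-x_{k-1}}(y_{k-1},y_k)
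 =\lambda e^{-\mu^2/2}\,e^{-(\C y_0+\A y_d)/\sqrt2}
 \prod_{k=1}^d\q_{x_k-x_{k-1}}(y_{k-1},y_k)
\]
on $(0,\infty)^{d+1}$. Integrating it for $d=1$ gives the second formula in
\eqref{eq:survive}; in particular $\mathfrak C_{\A,\C}<\infty$. Dividing it by
$\PP(\min Y>0)$ gives \eqref{eq:eta}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Write
\[
 p=\frac{\sigma}{2+\sigma},\qquad
 \kappa=\sqrt{1-p}=\sqrt{\frac2{2+\sigma}},\qquad
 \tau=\sqrt{p(1-p)}=\frac{\sqrt{2\sigma}}{2+\sigma}.
\]
To an integer sequence $s=(s_0,\dots,s_L)$ we attach the element $\Gamma_L(s)$ of
$D([0,1],\R^2)$ given by
\[
 \Gamma_L(s)(x)=\left(\frac{s_{\floor{Lx}}}{\kappa\sqrt L},\;
 \frac1{\tau\sqrt L}\sum_{k=1}^{\floor{Lx}}\big(p-\ind_{\{s_k=s_{k-1}\}}\big)\right).
\]
From now on $Y=Y^{(\A',\C')}$. Since $\A'/\sqrt2=\kappa\A$ and
$\C'/\sqrt2=\kappa\C$, this process has drift $-\kappa\A$, and $Y_0$ has rate
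$\kappa(\A+\C)$. Before conditioning, the limit is as follows.

\begin{proposition}\label{prop:free}
As $L\to\infty$, we have $\Gamma_L(S)\Rightarrow(Y,B)$, where $B$ is a standard
Brownian motion independent of $Y$.
\end{proposition}

This is an application of Donsker's theorem, whose hypotheses are checked in
Section~\ref{sec:free}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G=\{(f,g)\in D([0,1],\R^2):\inf f\ge0\}$, so that $\Gamma_L(S)\in G$ exactly
when $\min_kS_k\ge0$. The map $(f,g)\mapsto\inf f$ is continuous. Hence the
boundary of $G$ lies in $\{\inf f=0\}$, which is a null set for $(Y,B)$ by
\eqref{eq:survive}. For every bounded continuous $\Phi$, the function
$\Phi\ind_G$ is therefore bounded and almost surely continuous at $(Y,B)$. By
Lemma~\ref{lem:walk}, Proposition~\ref{prop:free} and the mapping theorem
\citep[Theorem 2.7]{Bil}, the expectation under $\PP_L$ satisfies
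\[
 \EE_L\big[\Phi(\Gamma_L(\gamma))\big]
 =\frac{\EE\big[(\Phi\ind_G)(\Gamma_L(S))\big]}{\EE\big[\ind_G(\Gamma_L(S))\big]}
 \longrightarrow
 \frac{\EE\big[\Phi(Y,B)\ind_{\{\min Y\ge0\}}\big]}{\PP(\min Y\ge0)} ,
\]
where the last denominator is positive by \eqref{eq:survive}. The conditioning
event involves only $Y$, so under it $B$ is still a Brownian motion independent
of $Y$. Lemma~\ref{lem:BM} now gives
\begin{equation}\label{eq:joint}
 (f_L,g_L):=\Gamma_L(\gamma)\Rightarrow\big(\wt\eta^{(\A',\C')},B\big),
\end{equation}
with independent components. The first coordinate is (i).

For (ii), the definition of $g_L$ and the identities
$U_L(x)+D_L(x)=\floor{Lx}-H_L(x)$ and $U_L(x)-D_L(x)=\gamma_{\floor{Lx}}-\gamma_0$
show that the vector on its left-hand side equals
\[
 \frac1{2\sqrt2}\Big(\kappa\big(f_L(x)-f_L(0)\big)+\tau g_L(x),\;\;
 -2\tau g_L(x),\;\;
 \tau g_L(x)-\kappa\big(f_L(x)-f_L(0)\big)\Big).
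\]
As a process, this is a continuous function of $(f_L,g_L)$. Since
$\kappa/\sqrt2=1/\sqrt{2+\sigma}$ and $\tau/\sqrt2=\sqrt\sigma/(2+\sigma)$,
\eqref{eq:joint} yields (ii), jointly with (i).
\end{proof}

\subsection{Proof of Proposition \ref{prop:free}}\label{sec:free}
By \eqref{eq:rho}, $\sqrt L(1-r_L)\to\A+\C$. So for $y>0$,
\[
 \PP\big(S_0\ge y\kappa\sqrt L\big)=r_L^{\lceil y\kappa\sqrt L\rceil}
 \to e^{-\kappa(\A+\C)y},
\]
and $S_0/(\kappa\sqrt L)$ converges in distribution to $Y_0$.

Next, $z_L=2+\sigma+(1-\rho_{L,1})^2/\rho_{L,1}=2+\sigma+O(1/L)$, and hence
\[
 \sqrt L\,\EE X_1=\sqrt L\,\frac{\rho_{L,1}-\rho_{L,1}^{-1}}{z_L}\to-\kappa^2\A,
 \qquad
 \PP(X_1=0)=p+O(1/L).
\]
Since $X_1^2=1-\ind_{\{X_1=0\}}$ and $X_1\ind_{\{X_1=0\}}=0$, it follows that
\[
 \operatorname{Var}X_1\to\kappa^2,\qquad
 \operatorname{Var}\ind_{\{X_1=0\}}\to\tau^2,\qquad
 \operatorname{Cov}\big(X_1,\ind_{\{X_1=0\}}\big)\to0 .
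\]
Thus the bounded i.i.d.\ vectors
$Z_{L,k}=\big(X_k/\kappa,\,(p-\ind_{\{X_k=0\}})/\tau\big)$ satisfy the hypotheses
of Theorem~\ref{thm:Donsker} with $m=(-\kappa\A,0)$. Finally,
\[
 \Gamma_L(S)(x)=\Big(\frac{S_0}{\kappa\sqrt L},\,0\Big)
 +\frac1{\sqrt L}\sum_{k=1}^{\floor{Lx}}Z_{L,k}.
\]
The two terms are independent, so they converge jointly, to independent limits
$(Y_0,0)$ and $(W_x-\kappa\A x,\,B_x)_{x\in[0,1]}$. Adding a constant vector to a
path is jointly continuous, and the proposition follows.\qed

\begin{remark}
The asymptotics of $\mathfrak C_L$, which is an input to the proof in
\citet[Section 3.1]{BW-II}, is a by-product here. Summing \eqref{eq:walk} gives
$\mathfrak C_L=z_L^L\,\PP(\min_kS_k\ge0)/(1-r_L)$. By the proof above and
\eqref{eq:survive}, the probability tends to
$\kappa(\A+\C)e^{-\A^2/(2+\sigma)}\mathfrak C_{\A',\C'}$, while
$z_L^L\sim(2+\sigma)^Le^{\A^2/(2+\sigma)}$. Therefore
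$\mathfrak C_L\sim\kappa\sqrt L\,(2+\sigma)^L\,\mathfrak C_{\A',\C'}$, in agreement
with their formula.
\end{remark}

\appendix
\section{Auxiliary results}\label{sec:aux}
We use Donsker's theorem in its form for triangular arrays.

\begin{theorem}\label{thm:Donsker}
For each $L$, let $Z_{L,1},\dots,Z_{L,L}$ be i.i.d.\ random vectors in $\R^2$,
bounded by a constant that does not depend on $L$. Suppose that
$\sqrt L\,\EE Z_{L,1}\to m\in\R^2$ and that the covariance matrix of $Z_{L,1}$
tends to the identity. Then
\[
 \Big(\frac1{\sqrt L}\sum_{k=1}^{\floor{Lx}}Z_{L,k}\Big)_{x\in[0,1]}
 \Rightarrow\big((W_x,B_x)+mx\big)_{x\in[0,1]},
\]
where $W$ and $B$ are independent standard Brownian motions.
\end{theorem}

For the centered sums this is a special case of
\citet[Chapter 7, Theorem 1.4]{EK}, and the means
$\floor{Lx}L^{-1/2}\,\EE Z_{L,1}$ converge to $mx$ uniformly on $[0,1]$.

The other two results concern a standard Brownian motion $W$; see
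\citet[Sections 3.5 and 2.8]{KS}. The Cameron--Martin formula states that, for
$\mu\in\R$ and measurable $F\ge0$ on $C[0,1]$,
\begin{equation}\label{eq:CM}
 \EE\big[F\big((W_x-\mu x)_{x\in[0,1]}\big)\big]
 =\EE\big[F(W)\,e^{-\mu W_1-\mu^2/2}\big].
\end{equation}
By the reflection principle, $\q_t$ is the transition density of Brownian motion
absorbed at $0$. That is, for $0=x_0<\dots<x_d=1$ and $y_0,\dots,y_d>0$,
\begin{equation}\label{eq:reflection}
 \PP\Big(y_0+W_{x_k}\in dy_k,\ 1\le k\le d;\ \ y_0+\min_{[0,1]}W>0\Big)
 =\prod_{k=1}^d\q_{x_k-x_{k-1}}(y_{k-1},y_k)\,dy_k .
\end{equation}

\end{document}
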